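\documentclass[preprint,12pt]{elsarticle}

\usepackage{amsmath,bm,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\level}{\mathrm{level}}
\newcommand{\area}{\mathrm{area}}
\newcommand{\dinv}{\mathrm{dinv}}
\newcommand{\adj}{\mathrm{adj}}
\newcommand{\qb}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}
\journal{}

\begin{document}

\begin{frontmatter}

\title{Nested Schr\"oder paths, $q$-Narayana determinants of arbitrary shift
and domino tilings of truncated Aztec diamonds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  Kamioka's Toeplitz determinant of the $q$-Narayana polynomials is evaluated,
  and factored completely, for every shift.
  Beyond the range of Kamioka's product formula, it is the Aztec diamond product
  times an explicit polynomial with nonnegative coefficients,
  which is shown to be irreducible over $\mathbb{C}$.
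  The proof rests on an expansion of non-intersecting Schr\"oder paths into Dyck paths
  that holds for arbitrary endpoints on the axis and keeps track of the dinv statistic.
  As applications, the Aztec diamond theorem is extended to diamonds with any number
  of bottom rows removed, and each tiling polynomial of Cavey and Lee is shown to be divisible,
  with a positive quotient, by that of an Aztec diamond.
\end{abstract}

\end{frontmatter}

\section{Introduction}
\label{sec:intro}

The {\em $q$-Narayana polynomials} count Schr\"oder paths by two statistics.
Here a {\em Schr\"oder path} lives in the half-plane $y \ge 0$ and is built from the steps
$U=(1,1)$, $D=(1,-1)$ and $L=(2,0)$, called up, down and level;
it is a {\em Dyck path} if it does not use $L$.
Writing $\level(P)$ for the number of steps $L$ of a path $P$
and $\area(P)$ for the area between $P$ and the $x$-axis, one sets
\begin{gather}
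  N_k(t,q) = \sum_{P \colon (0,0) \to (2k,0)} t^{\level(P)} q^{\area(P)},
  \qquad k \in \mathbb{N} = \{0,1,2,\ldots\}.
\end{gather}
Kamioka \cite{Kamioka} identified these polynomials with the moments of a family of
Laurent biorthogonal polynomials. The remaining moments extend the sequence by%
\footnote{This is the extension given by \cite[Theorem 7]{Kamioka}.
The power of $t$ is misprinted where it is restated in \cite[Section 6]{Kamioka}.}
$N_{-k-1}(t,q) = t^{-2k-1} N_k(t,q^{-1})$.
The main object of \cite{Kamioka} is the Toeplitz determinant
\begin{gather}
  \mathcal{N}^{(s)}_n(t,q) = \det\bigl(N_{s+j-k-1}(t,q)\bigr)_{j,k=0,\ldots,n-1},
  \qquad s \in \mathbb{Z}.
\end{gather}
By transposition,
\begin{gather} \label{eq:reflection}
  \mathcal{N}^{(1-s)}_n(t,q) = t^{-n(2s-1)} \mathcal{N}^{(s)}_n(t,q^{-1}),
\end{gather}
so only $s \ge 1$ needs to be considered.
Theorem 9 of \cite{Kamioka} treats the range $-n \le s \le n+1$. For $1 \le s \le n+1$ it reads
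\begin{gather} \label{eq:Kamioka}
  \mathcal{N}^{(s)}_n = (-1)^{\binom{n}{2}} t^{-\frac{(n-s)(n-s+1)}{2}} q^{\binom{n}{2}(2s-1)}
  \prod_{k=1}^{s-1} (t+q^{2k-1})^{s-k}.
\end{gather}
The case $s=n+1$ is equivalent to the Aztec diamond theorem
of Elkies, Kuperberg, Larsen and Propp \cite{EKLP}.
Larger shifts correspond to Aztec diamonds with the bottom rows cut off.
Kamioka gave a formula for $s=n+2$ and left the general case open \cite[Section 8]{Kamioka}.

This paper has two goals:
(i) to evaluate and factor $\mathcal{N}^{(s)}_n$ for all $s$;
(ii) to extend the underlying factorization to nested paths with arbitrary endpoints,
counted with a third statistic.

Throughout, $\qb{a}{b}$ is the Gaussian binomial coefficient in the base $q^2$,
taken to be zero unless $0 \le b \le a$.
For $m \ge 1$ and $n \in \mathbb{N}$, let
\begin{multline} \label{eq:R}
  R_{m,n}(t,q) = \det\Biggl( q^{(i-j)^2} \sum_{\ell=0}^{n+i-j} t^{n+i-j-\ell} q^{\ell^2} \\
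  {} \times \qb{n+i-\ell}{j} \qb{n+i+j+1}{\ell} \Biggr)_{i,j=0,\ldots,m-2}.
\end{multline}
The order of this determinant does not depend on $n$, and $R_{1,n} = R_{m,0} = 1$.

\begin{thm} \label{thm:main}
  Let $m,n \ge 1$ and $s = m+n$. Then
  \begin{gather} \label{eq:main}
    \mathcal{N}^{(s)}_n(t,q) = (-1)^{\binom{n}{2}} q^{\binom{n}{2}(2s-1)} R_{m,n}(t,q)
    \prod_{k=1}^{n} (t+q^{2k-1})^{n-k+1}.
  \end{gather}
  The polynomial $R_{m,n}$ has nonnegative integer coefficients
  and is monic of degree $n(m-1)$ in $t$.
  For every $m \ge 2$ it is irreducible in $\mathbb{C}[t,q]$.
\end{thm}

Thus \eqref{eq:reflection}, \eqref{eq:Kamioka} and \eqref{eq:main} give the decomposition
of $\mathcal{N}^{(s)}_n$ into irreducible factors for all $s \in \mathbb{Z}$ and $n \ge 1$.
In particular, no product formula is hidden in $R_{m,n}$.
A subtraction-free expression for $R_{m,n}$ is given in Lemma \ref{lem:WR}.

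Small shifts have been studied by several authors.
Cigler \cite{Cigler} found the J-fraction of the $q$-Narayana polynomials,
deduced the cases $s=n$ and $s=n+1$, and recorded the associated orthogonal polynomials.
Determinants corresponding to $s=n+2$ were evaluated by Ishikawa, Tagawa and Zeng \cite{ITZ}
for a $q$-analogue of the Schr\"oder numbers, and by Eu, Wong and Yen \cite{EWY} for $q=1$.
The passage from a shifted Hankel determinant to a determinant of coefficients of
orthogonal polynomials is classical (see \cite{Krattenthaler}),
and \eqref{eq:main} could also be reached from Cigler's J-fraction by that route.
The irreducibility needs a different argument and is, to our knowledge, new.

Concerning (ii), the closest work is that of Cavey and Lee \cite{CL}.
To each partition $\lambda$ they attached a polynomial $P_\lambda$ in three variables,
which counts families of Schr\"oder paths by level steps, area and {\em dinv}.
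Building on the Loehr--Warrington formula \cite{LW,BHMPS},
they expressed it through the symmetric function $\nabla s_\lambda$.
For square $\lambda$ they proved by domino shuffling a product formula
that refines the Aztec diamond theorem,
and they raised the divisibility of $P_\lambda$ in general as the subject of a conjecture.
We expand every $P_\lambda$ into a positive sum of products (Theorem \ref{thm:expansion}),
of which their formula is the one-term case,
and determine all of its factors of Aztec type (Corollary \ref{cor:CL}).

The sections are arranged as follows.
Sections \ref{sec:expansion} and \ref{sec:nested} deal with general families of paths:
the former proves the expansion into Dyck paths,
and the latter extracts the Aztec diamond product from it (Theorem \ref{thm:factor}).
Sections \ref{sec:det} and \ref{sec:irred} prove Theorem \ref{thm:main},
first the evaluation and then the irreducibility.
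Section \ref{sec:tilings} draws the consequences for domino tilings,
and Section \ref{sec:remarks} contains some final remarks.

\section{Schr\"oder paths and Dyck paths}
\label{sec:expansion}

In Section \ref{sec:expansion}, we remove the level steps from families of Schr\"oder paths,
two heights at a time.
Each round is a form of the domino shuffling of \cite{EKLP}.
That shuffling is compatible with dinv was discovered, for the Aztec diamond, in \cite{CL}.

\subsection{Expansion into Dyck paths}

Fix even integers $a_i < b_i$ for $0 \le i < n$, and a set $Z$ of points on the $x$-axis.
Let $\mathcal{S}$ be the set of $n$-tuples $\bm{P} = (P_0,\ldots,P_{n-1})$
of vertex-disjoint Schr\"oder paths, where $P_i$ runs from $(a_i,0)$ to $(b_i,0)$
and has no vertex in $Z$.
Let $\mathcal{D} \subseteq \mathcal{S}$ consist of the tuples of Dyck paths.
All vertices $(x,y)$ considered below have $x+y$ even. We call $y$ the {\em height}.

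The statistics $\level$ and $\area$ of a tuple are the sums over its paths.
Let $\nu_h(\bm{P})$ be the number of up steps of $\bm{P}$ that start at height $h$.
Write $(x,y) \prec (x',y')$ if
\begin{gather}
  y'=y \text{ and } x' > x, \qquad \text{or} \qquad y' = y+1 \text{ and } x' < x.
\end{gather}
Then $\dinv(\bm{P})$ is the number of pairs $p \prec p'$ such that
an up step of $\bm{P}$ starts at $p$ and an up or level step of $\bm{P}$ starts at $p'$.
We study
\begin{gather}
  F(t,q,u) = \sum_{\bm{P} \in \mathcal{S}} t^{\level(\bm{P})} q^{\area(\bm{P})} u^{\dinv(\bm{P})}.
\end{gather}

\begin{thm} \label{thm:expansion}
  For any choice of the endpoints and of $Z$,
  \begin{gather} \label{eq:expansion}
    F(t,q,u) = \sum_{\bm{D} \in \mathcal{D}} q^{\area(\bm{D})} u^{\dinv(\bm{D})}
    \prod_{k \ge 0} \prod_{j=0}^{\nu_{2k}(\bm{D})-1} (1 + t q^{-2k-1} u^{-j}).
  \end{gather}
\end{thm}

\subsection{Touching Dyck paths}

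Fix $k \in \mathbb{N}$, and let $\mathcal{S}_k$ be the set of tuples in $\mathcal{S}$
whose level steps all have height at least $2k$.
We compare $\mathcal{S}_k$ with $\mathcal{S}_{k+1}$ through a third set.

A {\em peak} of a path is the middle vertex of a factor $UD$,
and a {\em valley} is the middle vertex of a factor $DU$.
Let $\mathcal{O}_k$ be the set of $n$-tuples $\bm{O}$ of Dyck paths with the given endpoints,
avoiding $Z$, in which any vertex common to two paths has height at least $2k+1$
and is a peak of one and a valley of the other.
Such a vertex is a {\em contact}.
No vertex lies on three paths and no step lies on two,
so $\area$, $\dinv$ and $\nu_h$ are defined for $\bm{O}$ as before.

Let $K$ be the set of contacts of $\bm{O}$.
Let $\Lambda$ and $V$ be the sets of peaks and of valleys, respectively,
that have height at least $2k+1$ and are not contacts.
For a vertex $v=(x,y)$ with $y \ge 1$, let $\delta(v)$ be the number of up steps of $\bm{O}$
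that start at some $(x',y-1)$ with $x'>x$ or at some $(x',y)$ with $x'<x$.
To {\em flatten} a peak or a valley is to replace its two steps by $L$.

\begin{lem} \label{lem:flatten}
  {\rm (i)} Flattening the peaks at $K \cup X$ is a bijection from the pairs $(\bm{O},X)$
  with $\bm{O} \in \mathcal{O}_k$ and $X \subseteq \Lambda$ onto $\mathcal{S}_k$.

  {\rm (ii)} Flattening the valleys at $K \cup X$ is a bijection from the pairs $(\bm{O},X)$
  with $\bm{O} \in \mathcal{O}_k$ and $X \subseteq V$ onto $\mathcal{S}_{k+1}$.

  In both cases the image $\bm{P}$ has $|K \cup X|$ level steps, and
  \begin{gather} \label{eq:dinvFlat}
    \dinv(\bm{P}) = \dinv(\bm{O}) - \sum_{v \in K \cup X} \delta(v).
  \end{gather}
  Each flattening lowers the area by one in {\rm (i)} and raises it by one in {\rm (ii)}.
\end{lem}

\begin{proof}
  Flattening deletes a vertex from a path and adds none.
  Every contact is deleted from one of its two paths, so $\bm{P}$ is vertex-disjoint.
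  Its level steps have height at least $2k$ in (i) and at least $2k+2$ in (ii).

  To invert (i), replace every $L$ in $\bm{P} \in \mathcal{S}_k$ by $UD$.
  The new vertices are distinct and have height at least $2k+1$.
  Suppose that the new vertex $(x,y)$ is an old vertex of another path.
  That path avoids $(x \pm 1,y-1)$, so it enters $(x,y)$ by $D$ or $L$ and leaves by $U$ or $L$.
  After the replacement it has a valley at $(x,y)$.
  Hence the result lies in $\mathcal{O}_k$,
  and $X$ is recovered as the set of new vertices that are not contacts.
  To invert (ii), replace every $L$ by $DU$ and argue in the same way, upside down.
  The new vertices again have height at least $2k+1$, so the axis is not affected.

  The claims on $\level$ and $\area$ are clear.
  Let $I$ be the set of starting points of the up steps of $\bm{O}$.

  In (i), the up and level steps of $\bm{P}$ together start exactly at the points of $I$.
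  The pairs $p \prec p'$ that are lost are those with $p=(x-1,y-1)$ for some
  $v=(x,y) \in K \cup X$. For such a $p$ there are $\delta(v)$ points $p' \in I$
  with $p \prec p'$. This gives \eqref{eq:dinvFlat}.

  In (ii), the up steps of $\bm{P}$ start at the points of $I' = I \setminus (K \cup X)$.
  The level steps start at the points $v^* = (x-1,y+1)$, where $v=(x,y) \in K \cup X$.
  For $p \notin \{v,v^*\}$, the conditions $p \prec v^*$ and $v \prec p$ are equivalent.
  Neither $v$ nor $v^*$ is in $I'$, the latter because $\bm{P}$ is vertex-disjoint.
  Therefore $\dinv(\bm{P})$ is the number of pairs $p \prec p'$ with $p \in I$ and $p' \in I'$.
  For each $v \in K \cup X$ there are $\delta(v)$ points $p \in I$ with $p \prec v$,
  and \eqref{eq:dinvFlat} follows again.
\end{proof}

The next lemma is proved by sweeping a window across the paths,
a device familiar in $q,t$-Catalan combinatorics (compare \cite{Mellit}).

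\begin{lem} \label{lem:sweep}
  For $\bm{O} \in \mathcal{O}_k$ and an indeterminate $\tau$,
  \begin{gather}
    \prod_{v \in \Lambda} (1+\tau u^{-\delta(v)})
    = \prod_{j=0}^{\nu_{2k}(\bm{O})-1} (1+\tau u^{-j}) \prod_{v \in V} (1+\tau u^{-\delta(v)}).
  \end{gather}
\end{lem}

\begin{proof}
  Put $\delta_-(v) = \delta(v)+1$ if an up step ends at $v$,
  and $\delta_-(v)=\delta(v)$ otherwise.
  Put $\delta_+(v) = \delta(v)+1$ if an up step starts at $v$,
  and $\delta_+(v)=\delta(v)$ otherwise.
  By the definition of $\delta$, we have $\delta_+(x,y) = \delta_-(x+2,y)$.
  On the line of height $y$, both $\delta_\pm$ equal $\nu_{y-1}$ far to the left
  and $\nu_y$ far to the right.

  Read the vertices of a large box row by row, from left to right,
  beginning with the row $y=2k+1$.
  The transitions $\delta_-(v) \to \delta_+(v)$ then join up into a walk on $\mathbb{N}$
  from $\nu_{2k}$ to $0$.
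  The walk falls from $\delta(v)+1$ to $\delta(v)$ at $v \in \Lambda$,
  and rises from $\delta(v)$ to $\delta(v)+1$ at $v \in V$.
  It stays put at all other vertices, contacts included.
  The number of falls from $j+1$ to $j$, minus the number of rises from $j$ to $j+1$,
  is one if $j<\nu_{2k}$ and zero otherwise. This is the assertion.
\end{proof}

\subsection{Proof of Theorem \ref{thm:expansion}}

Put $\phi_i(\bm{P}) = \prod_{j=0}^{\nu_{2i}(\bm{P})-1} (1+tq^{-2i-1}u^{-j})$ and
\begin{gather}
  F_k = \sum_{\bm{P} \in \mathcal{S}_k} (tq^{-2k})^{\level(\bm{P})} q^{\area(\bm{P})}
  u^{\dinv(\bm{P})} \prod_{i<k} \phi_i(\bm{P}).
\end{gather}
Then $F_0 = F$, and $F_k$ is the right-hand side of \eqref{eq:expansion} for large $k$.
It suffices to show that $F_k = F_{k+1}$.

Let $\tau = tq^{-2k-1}$. For $\bm{O} \in \mathcal{O}_k$, put
\begin{gather*}
  \omega(\bm{O}) = q^{\area(\bm{O})} u^{\dinv(\bm{O})}
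  \prod_{i<k} \phi_i(\bm{O}) \prod_{v \in K} \tau u^{-\delta(v)}.
\end{gather*}
The map in Lemma \ref{lem:flatten}(i) preserves $\nu_h$ for $h<2k$,
and the map in (ii) preserves $\nu_h$ for $h \le 2k$.
Since $tq^{-2k} \cdot q^{-1} = \tau = tq^{-2k-2} \cdot q$, summing over $X$ gives
\begin{align*}
  F_k &= \sum_{\bm{O} \in \mathcal{O}_k} \omega(\bm{O})
  \prod_{v \in \Lambda} (1+\tau u^{-\delta(v)}), \\
  F_{k+1} &= \sum_{\bm{O} \in \mathcal{O}_k} \omega(\bm{O}) \, \phi_k(\bm{O})
  \prod_{v \in V} (1+\tau u^{-\delta(v)}).
\end{align*}
By Lemma \ref{lem:sweep} the two sums agree term by term. \qed

\section{Nested Schr\"oder paths}
\label{sec:nested}

In Section \ref{sec:nested}, we assume that the endpoints are {\em nested},
\begin{gather} \label{eq:nested}
  a_{n-1} < \cdots < a_0 < b_0 < \cdots < b_{n-1},
\end{gather}
and that none of them lies in $Z$.
We show that all terms of \eqref{eq:expansion} then have the common factor
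\begin{gather}
  A_n(t,q,u) = q^{\binom{n}{2}(2n+1)} u^{\binom{n}{2}(n-1)}
  \prod_{\substack{j,k \ge 0 \\ j+k<n}} (t+q^{2k+1}u^j).
\end{gather}

\begin{thm} \label{thm:factor}
  We have $F = A_n C$, where $C(t,q,u)$ is a polynomial with nonnegative integer coefficients.
  No binomial $t+q^iu^j$ divides $C$.
  If $a_i=-2i$ and $b_i=2i+2$ for all $i$, then $C=1$.
\end{thm}

\begin{proof}
  Let $\bm{D} \in \mathcal{D}$, and let $D_i(x)$ be the height of $D_i$ at the abscissa $x$.
  An up step starting at height $h$, together with its matching down step,
  contributes $2h+1$ to the area.
  The up steps starting at height $h$ form $\binom{\nu_h}{2}$ pairs counted by $\dinv$.
  Hence the term of $\bm{D}$ in \eqref{eq:expansion} is
  \begin{gather} \label{eq:term}
    u^{e(\bm{D})} \prod_{k \ge 0} \Biggl( q^{(4k+3)\nu_{2k+1}}
    \prod_{j=0}^{\nu_{2k}-1} q^{2k} (t+q^{2k+1}u^j) \Biggr).
  \end{gather}
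  Here $e(\bm{D}) = \sum_k \binom{\nu_{2k+1}}{2} + \chi$,
  and $\chi$ is the number of pairs counted by $\dinv$ whose two points have different heights.

  By disjointness and parity, $D_i \ge D_{i-1}+2$ on $[a_{i-1},b_{i-1}]$.
  So $D_i$ reaches the height $2i+1$.
  For $0 \le h \le 2i$, {\em mark} the first up step of $D_i$ that starts at height $h$.
  There are $n^2$ marked steps, and they show that
  \begin{gather} \label{eq:nu}
    \nu_{2k} \ge n-k, \qquad \nu_{2k+1} \ge n-k-1 \qquad (0 \le k<n).
  \end{gather}
  If $i'<i$ and $h \le 2i'$, then $D_i$ has height at least $h+2$
  at the abscissa where the marked step of $D_{i'}$ leaves height $h$.
  The marked step of $D_i$ leaving height $h+1$ therefore starts further to the left.
  Hence $\chi \ge \sum_{i'<i<n} (2i'+1) = \sum_{i<n} i^2$, and
  \begin{gather*}
    e(\bm{D}) \ge \binom{n}{3} + \sum_{i<n} i^2 = \binom{n}{2}(n-1).
  \end{gather*}
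  Moreover $\sum_{k<n} \{ 2k(n-k)+(4k+3)(n-k-1) \} = \binom{n}{2}(2n+1)$.
  It follows that \eqref{eq:term} is $A_n$ times a power of $u$
  times one factor for each unmarked up step.
  That factor is $q^{4k+3}$ if the step starts at height $2k+1$,
  and has the form $q^{2k}(t+q^{2k+1}u^j)$ if it starts at height $2k$.
  This proves the first assertion.

  It also shows that $C(-1,1,1)$ is the number of $\bm{D} \in \mathcal{D}$
  in which every up step starting at an even height is marked.
  One such tuple is given by
  \begin{gather*}
    D_i(x) = \min\{ x-a_i,\ b_i-x,\ 2i+1+\epsilon(x) \},
  \end{gather*}
  where $\epsilon(x)$ is $1$ for even $x$ and $0$ for odd $x$.
  These paths are disjoint and meet the axis only at their ends.
  Thus $C(-1,1,1)>0$, which excludes the factors $t+q^iu^j$.

  Finally, if $a_i=-2i$ and $b_i=2i+2$,
  then $\mathcal{D}$ consists of the single tuple with $D_i = U^{2i+1}D^{2i+1}$.
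  All of its up steps are marked and $\chi = \sum_{i<n} i^2$, so $C=1$.
\end{proof}

The last assertion is the product formula of Cavey and Lee \cite[Theorem 1.3]{CL}.

\section{Determinants of arbitrary shift}
\label{sec:det}

In Section \ref{sec:det}, we prove all of Theorem \ref{thm:main} except the irreducibility.
Reversing the order of the columns gives
\begin{gather} \label{eq:Hankel}
  \mathcal{N}^{(m+n)}_n = (-1)^{\binom{n}{2}} H_{m,n}, \qquad
  H_{m,n} = \det(N_{m+i+j})_{i,j=0,\ldots,n-1}.
\end{gather}
By the Gessel--Viennot lemma \cite{GV}, applied as in \cite[Section 4]{Kamioka},
we have $H_{m,n} = F(t,q,1)$ for
\begin{gather} \label{eq:endpoints}
  a_i=-2i, \qquad b_i=2m+2i, \qquad Z=\emptyset.
\end{gather}
At $u=1$ the term \eqref{eq:term} is a product over the up steps,
in which an up step {\em ending} at height $h$ has the weight
\begin{gather} \label{eq:alpha}
  \alpha_h = \begin{cases}
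    q^{2h-1} + t q^{h-1} & \text{if $h$ is odd,} \\
    q^{2h-1} & \text{if $h$ is even.}
  \end{cases}
\end{gather}
(For a single path this is equivalent to Cigler's J-fraction \cite{Cigler},
which is the contraction of the S-fraction with the coefficients $\alpha_h$.)

Let $\mathcal{W}_{m,n}$ be the set of $n$-tuples of vertex-disjoint Dyck paths
in which the $i$-th path, $0 \le i<n$, runs from $(1,2i+1)$ to $(2m-1,2i+1)$.
Let $W_{m,n}(t,q)$ be the sum of their weights.
In a Dyck tuple with the endpoints \eqref{eq:endpoints},
$D_i$ has height at least $2i+1$ at $x=1$ and at $x=2m-1$.
So it begins with $U^{2i+1}$ and ends with $D^{2i+1}$.
These forced parts have the total weight $A_n(t,q,1)$,
and Theorem \ref{thm:expansion} yields
\begin{gather} \label{eq:HW}
  H_{m,n} = A_n(t,q,1) \, W_{m,n}(t,q).
\end{gather}

We evaluate $W_{m,n}$ by Viennot's method \cite{Viennot}. Define polynomials $\pi_h(x)$ by
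\begin{gather} \label{eq:pi}
  \pi_0 = 1, \qquad \pi_1 = x, \qquad \pi_{h+1} = x\pi_h - \alpha_h \pi_{h-1} \quad (h \ge 1).
\end{gather}

\begin{lem} \label{lem:pi}
  We have $\pi_h(x) = \sum_{j=0}^{\lfloor h/2 \rfloor} (-1)^j E_{h,j} x^{h-2j}$, where
  \begin{gather}
    E_{h,j} = q^{j(j-1)} \sum_{\ell=0}^{j} t^{j-\ell} q^{\ell^2}
    \qb{\lfloor h/2 \rfloor-\ell}{j-\ell} \qb{h-j}{\ell}.
  \end{gather}
\end{lem}

\begin{proof}
  Note that $E_{h,0}=1$, and that $E_{h,j}=0$ for $j>h/2$.
  We must check that $E_{h+1,j}-E_{h,j} = \alpha_h E_{h-1,j-1}$
  for $h \in \{2r-1,2r\}$ and $1 \le j \le r$.
  For $h=2r$, use the $q$-Pascal rule
  \begin{gather*}
    \qb{2r+1-j}{\ell} - \qb{2r-j}{\ell} = q^{2(2r+1-j-\ell)} \qb{2r-j}{\ell-1}.
  \end{gather*}
  After the shift $\ell \to \ell+1$, the difference becomes $q^{4r-1}E_{2r-1,j-1}$.
  For $h=2r-1$, two applications of the rule give, for $0 \le \ell \le j$,
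  \begin{multline*}
    \qb{r-\ell}{j-\ell} \qb{2r-j}{\ell} - \qb{r-1-\ell}{j-\ell} \qb{2r-1-j}{\ell} \\
    = q^{2(r-j)} \qb{r-1-\ell}{j-1-\ell} \qb{2r-1-j}{\ell}
    + q^{2(2r-j-\ell)} \qb{r-\ell}{j-\ell} \qb{2r-1-j}{\ell-1}.
  \end{multline*}
  The two terms on the right contribute $tq^{2r-2}E_{2r-2,j-1}$
  and $q^{4r-3}E_{2r-2,j-1}$, respectively.
\end{proof}

\begin{lem} \label{lem:WR}
  For $m \ge 1$ and $n \in \mathbb{N}$,
  \begin{gather}
    R_{m,n}(t,q) = q^{-n(n-1)(m-1)} \, W_{m,n}(t,q).
  \end{gather}
\end{lem}

\begin{proof}
  Every path of a tuple in $\mathcal{W}_{m,n}$ ends at the height where it starts.
  We may therefore move the weights $\alpha_h$ to the down steps starting at height $h$.
  With this convention, let $M_{r,k}$ be the total weight of the Dyck paths
  from $(0,0)$ to $(2r+1,2k+1)$.
  Apply the Gessel--Viennot lemma to the sources $(-2i,0)$ and the sinks $(2m-1,2k+1)$.
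  The path from $(-2i,0)$ is forced to rise straight to $(1,2i+1)$, so
  \begin{gather*}
    W_{m,n} = \det(M_{m-1+i,k})_{i,k=0,\ldots,n-1}.
  \end{gather*}

  Iterating $x\pi_h = \pi_{h+1}+\alpha_h\pi_{h-1}$ gives
  $x^{2r+1} = \sum_k M_{r,k} \pi_{2k+1}(x)$.
  By Lemma \ref{lem:pi}, the lower unitriangular matrix $(M_{r,k})_{r,k=0,\ldots,m+n-2}$
  thus has the inverse $((-1)^{r-k}E_{2r+1,r-k})$, where $E_{h,j}=0$ for $j<0$.
  Jacobi's theorem on complementary minors now gives, the signs cancelling,
  \begin{gather*}
    W_{m,n} = \det(E_{2(n+i)+1,\,n+i-j})_{i,j=0,\ldots,m-2}.
  \end{gather*}
  The $(i,j)$-entry here is $q^{n(n-1)+(2n-1)(i-j)}$ times that of \eqref{eq:R},
  and the factors $q^{(2n-1)(i-j)}$ do not affect the determinant.
\end{proof}

Formula \eqref{eq:main} follows from \eqref{eq:Hankel}, \eqref{eq:HW} and Lemma \ref{lem:WR}.

In a tuple of $\mathcal{W}_{m,n}$, the $i$-th path has $m-1$ up steps
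and never goes below the height $2i$. Thus
\begin{gather} \label{eq:heights}
  \text{its $r$-th up step ends at a height $h$ with } 2i+1 \le h \le 2i+1+r.
\end{gather}
Each such $\alpha_h$ is divisible by $q^{2i}$,
so $R_{m,n}$ is a polynomial with nonnegative integer coefficients.
The only tuple whose up steps all end at odd heights is the {\em lowest tuple},
in which every path is $(DU)^{m-1}$.
Its weight is $\prod_{i<n} \alpha_{2i+1}^{m-1}$.
Hence $R_{m,n}$ is monic of degree $n(m-1)$ in $t$.

For example, $R_{2,n} = \sum_{\ell=0}^{n} t^{n-\ell} q^{\ell^2} \qb{n+1}{\ell}$
recovers Kamioka's formula for $s=n+2$, and
\begin{gather*}
  R_{3,1} = t^2 + (2q+2q^3+q^5)t + q^2+2q^4+q^6+q^8 = \frac{N_3(t,q)}{t+q}.
\end{gather*}

\section{Proof of irreducibility}
\label{sec:irred}

In Section \ref{sec:irred}, we complete the proof of Theorem \ref{thm:main}.
The starting point is that $R_{m,n}$ becomes a monomial at $n+1$ values of $t$,
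so that any factor does too.
This is the idea of Schur's problem on the irreducibility of $\prod_i (x-a_i)-1$.
As the degree $n(m-1)$ may far exceed $n+1$, counting degrees does not suffice,
and we also use the behaviour at $q=\infty$ and at $q=0$.

\begin{lem} \label{lem:values}
  For $m \ge 1$ and $0 \le j \le n$,
  \begin{gather}
    R_{m,n}(-q^{2j+1},q) = q^{(m-1)(n^2+m(n-j))}.
  \end{gather}
\end{lem}

\begin{proof}
  The cases $m=1$ and $n=0$ are trivial.
  The case $m=2$ follows from the $q$-binomial theorem, which gives
  $tR_{2,n} = \prod_{k=0}^{n} (t+q^{2k+1}) - q^{(n+1)^2}$.

  For $m,n \ge 1$, the Desnanot--Jacobi identity reads
  $H_{m,n}H_{m+2,n} = H_{m+1,n}^2 + H_{m,n+1}H_{m+2,n-1}$.
  By \eqref{eq:main} it becomes
  \begin{gather} \label{eq:DJ}
    R_{m,n}R_{m+2,n} = R_{m+1,n}^2 + q^{2m+2n+1}(t+q^{2n+1}) R_{m,n+1}R_{m+2,n-1}.
  \end{gather}
  Set $t=-q^{2j+1}$, insert the claimed values and divide by $R_{m+1,n}^2$.
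  Then \eqref{eq:DJ} turns into the true equation
  \begin{gather*}
    q^{2(n-j)} = 1 + (q^{2(n-j)}-1).
  \end{gather*}
  If $n=j$, the last term of \eqref{eq:DJ} vanishes
  and the value of $R_{m+2,n-1}$ is not needed.
  The lemma follows by induction on $m$ and, for each $m$, on $n \ge j$.
\end{proof}

From now on, let $m \ge 2$ and $n \ge 1$.

\begin{lem} \label{lem:infinity}
  As a polynomial in $q$ over $\mathbb{Z}[\zeta]$,
  $R_{m,n}(q^3\zeta,q)$ has the leading coefficient $1+\zeta$.
\end{lem}

\begin{proof}
  By Lemma \ref{lem:WR} we may consider $W_{m,n}$ instead.
  For $t=q^3\zeta$, the leading terms of $\alpha_1$, $\alpha_2$ and $\alpha_3$
  are $\zeta q^3$, $q^3$ and $(1+\zeta)q^5$.
  For $h \ge 4$ the leading term of $\alpha_h$ is $q^{2h-1}$.
  The {\em highest tuple}, in which every path is $U^{m-1}D^{m-1}$,
  attains all the upper bounds in \eqref{eq:heights}, so its weight has maximal degree.
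  Another tuple of the same degree must also attain these bounds,
  except that the first up step of the path $i=0$ ends at height $1$ instead of $2$.

  If $m \ge 3$, this is impossible,
  because the second up step of that path could not then end at height $3$.
  The weight of the highest tuple contains $\alpha_3$ exactly once and does not contain $\alpha_1$,
  so its leading coefficient is $1+\zeta$.
  If $m=2$, there is exactly one other such tuple.
  The two leading coefficients are $1$ and $\zeta$.
\end{proof}

\begin{lem} \label{lem:zero}
  For all sufficiently small $q>0$, every complex zero $t$ of $R_{m,n}(t,q)$ satisfies
  $\operatorname{Re} t < -\frac{1}{2} q^{2n-1}$.
\end{lem}

\begin{proof}
  Let $0<q<1$ and $\operatorname{Re} t \ge -\frac{1}{2} q^{2n-1}$.
  For $0 \le i<n$ we then have $|t+q^{2i+1}| \ge \frac{1}{2}q^{2i+1}$,
  and hence $|t| \le 3|t+q^{2i+1}|$.
  Since $\alpha_{2i+1} = q^{2i}(t+q^{2i+1})$, it follows that
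  \begin{gather*}
    |\alpha_h| \le q^{4i+3} + |t|q^{2i+2} \le 5q^2 |\alpha_{2i+1}| \qquad \text{for $h>2i+1$.}
  \end{gather*}
  The weight of the lowest tuple is nonzero.
  If $5q^2 \, \#\mathcal{W}_{m,n} < 1$, then by \eqref{eq:heights} its modulus exceeds
  the sum of the moduli of all the other weights. So $W_{m,n}(t,q) \ne 0$.
\end{proof}

\begin{proof}[Proof of the irreducibility in Theorem \ref{thm:main}]
  Suppose that $R_{m,n} = fg$ with nonconstant $f,g \in \mathbb{C}[t,q]$.
  As $R_{m,n}$ is monic in $t$, we may assume that $f$ and $g$ are monic in $t$,
  and then both have positive degree in $t$.

  By Lemma \ref{lem:infinity}, the leading coefficients in $q$ of
  $f(q^3\zeta,q)$ and $g(q^3\zeta,q)$ have the product $1+\zeta$.
  One of them, say that of $f$, is a nonzero constant $c$. Write
  \begin{gather*}
    f(q^3\zeta,q) = cq^a + \sum_{b<a} f_b(\zeta) q^b.
  \end{gather*}
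  Taking $\zeta = 0$, $-q^{-2}$ and $-1$, we find that
  \begin{gather} \label{eq:atInfinity}
    f(0,q) \sim f(-q,q) \sim f(-q^3,q) \sim cq^a \qquad \text{as $q \to \infty$.}
  \end{gather}

  By Lemma \ref{lem:values}, $f(-q^{2j+1},q)$ divides a power of $q$ for $0 \le j \le n$.
  So it equals $c_j q^{d_j}$ with $c_j \ne 0$.
  Setting $q=1$ shows that $c_j=f(-1,1)$ for all $j$.
  By \eqref{eq:atInfinity}, this common value is $c$, and $d_0=d_1=a$.
  Differentiating at $q=1$ gives
  \begin{gather*}
    c\,d_j = -(2j+1) \frac{\partial f}{\partial t}(-1,1) + \frac{\partial f}{\partial q}(-1,1).
  \end{gather*}
  Thus $d_j$ is an affine function of $j$, and hence constant. In particular,
  \begin{gather} \label{eq:lastValue}
    f(-q^{2n+1},q) = cq^a.
  \end{gather}

  Now let $q>0$ be small, and let $t_1,\ldots,t_p$ be the zeros of $f(\cdot,q)$, where $p \ge 1$.
  They satisfy the bound of Lemma \ref{lem:zero}, and \eqref{eq:lastValue} gives
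  \begin{gather} \label{eq:ratio}
    \frac{cq^a}{f(0,q)} = \prod_{i=1}^{p} \Bigl( 1+\frac{q^{2n+1}}{t_i} \Bigr).
  \end{gather}
  As $|t_i| > \frac{1}{2}q^{2n-1}$, the right-hand side tends to $1$ as $q \to 0$.
  The polynomial $f(0,q)$ is therefore asymptotic to $cq^a$ at $0$ as well as at $\infty$,
  so it equals $cq^a$. Hence the product in \eqref{eq:ratio} equals $1$.
  However, $\operatorname{Re} t_i < -\frac{1}{2}q^{2n+1}$ means that $|t_i+q^{2n+1}|<|t_i|$.
  Every factor of the product thus has modulus less than $1$, a contradiction.
\end{proof}

\section{Domino tilings}
\label{sec:tilings}

In Section \ref{sec:tilings}, we translate Theorems \ref{thm:main} and \ref{thm:factor}
into statements on tilings.

\subsection{Truncated Aztec diamonds}

Let $\mathit{AD}_{m,n}$ be the Aztec diamond of order $m+n-1$ without its $m-1$ lowest rows.
For a domino tiling $T$ of this region, $2v(T)$ is the number of vertical dominoes.
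The rank $r(T)$ is the least number of rotations of two-by-two blocks
needed to obtain $T$ from the tiling by horizontal dominoes.

We use the correspondence of Eu and Fu \cite{EF},
in the form given in \cite[Sections 7 and 8]{Kamioka}.
It matches the tilings of $\mathit{AD}_{m,n}$ with the tuples of disjoint Schr\"oder paths
$P_k$ from $(-k,k)$ to $(2m+k,k)$, where $0 \le k<n$.
Vertical dominoes become up and down steps,
and rotations of blocks become the moves $UD \leftrightarrow L$ and $L \leftrightarrow DU$.

\begin{cor} \label{cor:tilings}
  For $m,n \ge 1$, the sum over the tilings of $\mathit{AD}_{m,n}$ is
  \begin{gather}
    \sum_T t^{v(T)} q^{r(T)}
    = t^{n(m-1)} R_{m,n}(t^{-1},q) \prod_{k=0}^{n-1} (1+tq^{2k+1})^{n-k}.
  \end{gather}
\end{cor}

\begin{proof}
  Counting steps gives $v(T) = mn+\binom{n}{2}-\level(\bm{P})$.
  Each move changes the area by one.
  If some path is not horizontal, take the lowest such path.
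  At its maximal height it has a peak or a level step,
  and the move $UD \to L$ or $L \to DU$ there lowers the area and keeps the paths disjoint.
  So $r(T)$ is the excess of $\area(\bm{P})$ over the area of the horizontal tuple.

  Adding $k$ forced steps at each end of $P_k$ produces the tuples counted by $H_{m,n}$,
  and changes the area by a constant.
  The required sum is therefore $t^{mn+\binom{n}{2}}H_{m,n}(t^{-1},q)$,
  divided by the power of $q$ that makes its value at $t=0$ equal to one.
  Now apply \eqref{eq:Hankel} and \eqref{eq:main}.
\end{proof}

The case $m=1$ is the Aztec diamond theorem.
As a further example, $R_{3,2}(1,1) = 7 \cdot 23 - 6 \cdot 15 = 71$,
so $\mathit{AD}_{3,2}$ has $2^3 \cdot 71 = 568$ tilings.

\subsection{The regions of Cavey and Lee}

We recall the polynomials of \cite{CL}, writing $u$ for the variable called $t$ there.
Remove the rim of a partition $\lambda$ repeatedly.
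For $0 \le j<\lambda_1$, let $n_j$ be the size of the rim whose top row ends
in the column $\lambda_1-j$, with $n_j=0$ if there is none.
Put $\adj(\lambda) = \sum_{j \colon n_j>0} (\lambda_1-1-j)$.
The tilings of the region associated with $\lambda$ correspond to the tuples of
disjoint Schr\"oder paths from $(2j,0)$ to $(2j+2n_j,0)$.
We regard the paths of length zero as the forbidden set $Z$.
In our coordinates, the definitions in \cite[Section 2.1]{CL} amount to
\begin{gather} \label{eq:CL}
  P_\lambda(z;q^2,u) = q^{-|\lambda|} u^{\adj(\lambda)} F(qz,q,u).
\end{gather}
Indeed, their area is the sum of the starting heights of the $|\lambda|$ up and level steps,
and their dinv pairs are our pairs $p \prec p'$.
Theorem \ref{thm:expansion} thus gives an expansion of every $P_\lambda$.

\begin{cor} \label{cor:CL}
  Let $(d^d)$ be the largest square contained in $\lambda$.
  Then $P_\lambda(z;q,u)$ is the product of
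  \begin{gather}
    P_{(d^d)}(z;q,u) = (qu)^{d^2(d-1)/2} \prod_{\substack{i,j \ge 0 \\ i+j<d}} (z+q^iu^j)
  \end{gather}
  and a polynomial with nonnegative integer coefficients that has no factor $z+q^iu^j$.
  If $\lambda=(n^{m+n-1})$ with $m \ge 2$ and $n \ge 1$,
  this quotient is a monomial times an irreducible polynomial.
\end{cor}

\begin{proof}
  There are $d$ rims.
  A rim with $r$ rows has $j+n_j = \lambda_1+r-1$,
  and $r$ decreases strictly from one rim to the next.
  So the $d$ paths of positive length have nested endpoints outside $Z$.
  By \eqref{eq:CL} and Theorem \ref{thm:factor},
  \begin{gather*}
    \frac{P_\lambda(z;q^2,u)}{P_{(d^d)}(z;q^2,u)}
    = q^{d^2-|\lambda|} u^{\adj(\lambda)-\binom{d}{2}} C(qz,q,u).
  \end{gather*}
  Here $\adj(\lambda) \ge \binom{d}{2}$, as it is a sum of $d$ distinct nonnegative integers.
  In the proof of Theorem \ref{thm:factor},
  each of the $|\lambda|-d^2$ unmarked steps contributes a factor
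  that is divisible by $q$ when $t=qz$.
  The right-hand side is therefore a polynomial, and it is even in $q$.
  The first assertion now follows from Theorem \ref{thm:factor}.

  For $\lambda=(n^{m+n-1})$ the endpoints are those of \eqref{eq:endpoints}, up to translation.
  Hence $C(t,q,1) = q^{n(n-1)(m-1)}R_{m,n}(t,q)$.
  Since $C$ has nonnegative integer coefficients, its leading coefficient in $t$ is a monomial.
  The same then holds for any factor of $C$, up to a constant,
  so setting $u=1$ preserves the degree in $t$ of that factor.
  By Theorem \ref{thm:main}, in any factorization of $C$ into two polynomials
  one of them has degree zero in $t$, and it is then a constant times a monomial.
  By the formula above, the same is true of the quotient.
\end{proof}

\section{Concluding remarks}
\label{sec:remarks}

We have obtained the complete factorization of $\mathcal{N}^{(s)}_n(t,q)$ for every shift
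(Theorem \ref{thm:main}), and with it the weighted count of the tilings of all
truncated Aztec diamonds (Corollary \ref{cor:tilings}).
The Aztec diamond product appears because it divides each term of the expansion
into Dyck paths (Theorems \ref{thm:expansion} and \ref{thm:factor}).

The variable $q$ is essential for the irreducibility.
At $q=1$, for instance, $R_{2,n}(t,1) = ((1+t)^{n+1}-1)/t$
factors over $\mathbb{Q}$ whenever $n+1$ is composite.

For general nested endpoints, we have shown only that the cofactor $C$
is positive and free of factors $t+q^iu^j$.
The proof in Section \ref{sec:irred} depends on the monomial values of Lemma \ref{lem:values},
which we have only for the endpoints \eqref{eq:endpoints}.
We do not know the complete factorization of $P_\lambda$ for an arbitrary partition $\lambda$.

\end{document}
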